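\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Hodge Extension Theorem on Stein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\{h\le0\}$ be a compact set in a Stein manifold $X$, with $h$ strictly
plurisubharmonic near $K$. Shafikov proved that if $H_2(X,\Z)$ is a direct sum
of a free group and a torsion group, and $dd^ch$ extends to a K\"ahler form on
$X$, then a multiple of $dd^ch$ extends to a Hodge form, so that $K$ is
meromorphically convex. We give a short proof, which consists in rounding
finitely many real numbers down to integers. It uses no estimates for $d$ or
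$\bar\partial$, and it treats finite and infinite topology at once. We also
simplify Shafikov's example showing that the theorem can fail when
$H_2(X,\Z)\cong\Q$.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a compact subset of a Stein manifold $X$. A point of $X$ belongs to
the \emph{meromorphically convex hull} $\widehat Q_{\mathcal M(X)}$ if no closed
complex hypersurface of $X$ contains the point and misses $Q$. The set $Q$ is
\emph{meromorphically convex} if it equals this hull. A \emph{Hodge form} is a
K\"ahler form with integral periods. Given a strictly plurisubharmonic function
$h$ with compact sublevel set $K=\{h\le0\}$, a \emph{K\"ahler} (or
\emph{Hodge}) \emph{extension} of $dd^ch$ will mean a K\"ahler (or Hodge) form
on $X$ that agrees with $dd^ch$ near $K$.

For $X=\C^n$, Nemirovski~\cite{Nem}, building on work of Duval and
Sibony~\cite{DS}, characterized the rational convexity of $K$ by the existence
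of a K\"ahler extension. On a general Stein manifold the criterion of Boudreaux,
Gupta and Shafikov~\cite{BGS} asks for a Hodge extension, whereas a criterion
stated by Cieliebak and Eliashberg~\cite{CE} asks only for a K\"ahler one. The
two conditions were compared by Shafikov, whose main result is the following.

\begin{thm}[{\cite[Theorem~1]{Sh}}]\label{t.main}
Suppose that the second homology of a Stein manifold $X$ splits as
\begin{equation}\label{e.h2}
H_2(X,\Z)=\mathcal F\oplus\mathcal T,
\end{equation}
with $\mathcal F$ free abelian of any rank and $\mathcal T$ torsion. Let $h$ be
strictly plurisubharmonic on an open set $U\subset X$, with $K=\{h\le0\}$
compact. If $dd^ch$ has a K\"ahler extension $\omega$, then $dd^c(Nh)$ has a
Hodge extension for some positive integer $N$. Consequently, $K$ is
meromorphically convex.
\end{thm}

The proof in~\cite{Sh} approximates $\omega$ by a form with rational periods
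and then restores the form near $K$. To keep it positive, the $dd^c$-equation is
solved with a $C^2$ bound, which comes from Sobolev estimates up to the boundary
for $d$ and $\bar\partial$. This is done first for finitely generated
$H_2(X,\Z)$, and a second argument handles the general case.

We avoid the restoration step. On a large compact set, the periods of $\omega$
are a combination $\sum t_j\nu_j$ of finitely many integral classes $\nu_j$,
with real coefficients $t_j$ that are \emph{linearly independent over $\Q$}.
Since $\omega$ is exact near $K$, independence forces each $\nu_j$ separately to
vanish near $K$. So $\nu_j$ is represented by a fixed $(1,1)$-form that is zero
near $K$. Rounding $Nt_j$ down to an integer then changes $N\omega$ by a bounded
amount on the compact set, and not at all near $K$.

Shafikov also showed that some hypothesis such as~\eqref{e.h2} is needed.

\begin{thm}[{\cite[Theorem~2]{Sh} for $n=6$}]\label{t.ex}
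For every $n\ge4$ there is an $n$-dimensional Stein manifold $X$, with
$H_2(X,\Z)\cong\Q$ and with no nonzero integral class in $H^2(X,\R)$, that
carries the following data: a strictly plurisubharmonic function $h$ on an open
set $U$, with $K=\{h\le0\}$ compact, and a smooth totally real $2$-torus
$\Lambda\subset\operatorname{int}K$, such that
\begin{enumerate}
\item[(i)] $dd^ch$ has a K\"ahler extension $\omega$;
\item[(ii)] the pullback of $\omega$ to $\Lambda$ is zero;
\item[(iii)] for $\lambda>0$, no K\"ahler extension of $dd^c(\lambda h)$ is
exact, and hence none is Hodge;
\item[(iv)] some holomorphic annulus $A\not\subset K$ with boundary in $\Lambda$
lies in $\widehat\Lambda_{\mathcal M(X)}$, so that both $\Lambda$ and $K$ fail
to be meromorphically convex.
\end{enumerate}
\end{thm}

We give a short proof of this theorem as well. The technical part of the
construction in~\cite{Sh} produces a potential whose Hessian is nondegenerate
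transversally to $\Lambda$. We observe that a nonnegative potential with zero
set $\Lambda$ is enough, and that it can be obtained by adding a small multiple
of a compactly supported function. A three-dimensional variant of the example is
sketched in~\cite{Sh}; we do not treat that dimension.

\subsection*{Acknowledgments}
Both theorems are due to Shafikov. Lemmas~\ref{l.vanish} and~\ref{l.convex}
below are standard, and we prove them by the usual arguments. They appear
in~\cite{Sh} as Lemmas~5 and~3(b), the first being used there only for a side
result on exact extensions. Making periods rational by varying finitely many
coefficients is an old device, familiar from Tischler's theorem~\cite{Ti}; it is
applied to periods of degree one in~\cite{BGS}.

In Theorem~\ref{t.ex} we keep the design of~\cite{Sh}: the product
$Y\times\C^*$, a K\"ahler form built from a multivalued pluriharmonic function,
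the cycle $A-B$, and the intersection argument. Its antecedents, as explained
there, are examples of Hulek~\cite{Hu} and of Duval and Gayet~\cite{DG}. Our $Y$
is made from two classical objects, the complement of a solenoid and a Stein
neighbourhood of an open subset of $\R^m$ (cf.~\cite{Gr,Na}).

\section{Background: periods and Stein manifolds}

Homology has integer coefficients, forms are smooth, and
$dd^c=\frac i2\partial\bar\partial$. We use the following published results.

\begin{enumerate}
\item[(A)] On any manifold $X$, taking periods of closed forms identifies
$H^k(X,\R)$ with $\Hom(H_k(X),\R)$, and the image of $H^k(X,\Z)$ with
$\Hom(H_k(X),\Z)$. This is de Rham's theorem combined with the universal
coefficient theorem~\cite[Sec.~3.1]{Ha}.
\item[(B)] A complex manifold is Stein if and only if it has a smooth strictly
plurisubharmonic exhaustion function. For open subsets of $\C^m$, a continuous
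plurisubharmonic exhaustion function suffices~\cite{Gr}, \cite[Chs.~2, 4, 5]{Ho}.
\item[(C)] On a Stein manifold, every $\bar\partial$-closed $(0,q)$-form with
$q\ge1$ is $\bar\partial$-exact~\cite[Sec.~5.2]{Ho}.
\item[(D)] If $h$ is smooth and strictly plurisubharmonic on an open subset of a
Stein manifold, and $K=\{h\le0\}$ is compact, then $K$ is meromorphically convex
if and only if $dd^ch$ has a Hodge extension~\cite[Theorem~1.2]{BGS}.
\end{enumerate}

In the proof of Theorem~\ref{t.main}, as in~\cite{Sh}, (D) serves only to deduce
the last sentence of the theorem from the preceding one.

\section{Preliminary Results on K\"ahler Forms}

\begin{lemma}\label{l.vanish}
Let $V$ be a Stein open subset of a Stein manifold $X$, and let $C\subset V$ be
compact. If a homomorphism $\chi\colon H_2(X)\to\R$ kills all cycles in $V$,
then some closed real $(1,1)$-form on $X$ has periods $\chi$ and vanishes near
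$C$.
\end{lemma}

\begin{proof}
By (A), there is a closed real $2$-form $\sigma$ with periods $\chi$. Its
$(0,2)$-part is $\bar\partial$-closed, so it equals $\bar\partial a$ by (C).
After subtracting $d(a+\bar a)$, we may assume that $\sigma$ has type $(1,1)$.
On $V$ we have $\sigma=d\xi$ with $\xi$ real, by (A). Then
$\bar\partial\xi^{0,1}=0$, so $\xi^{0,1}=\bar\partial f$ on $V$ by (C), and
$\sigma=\partial\bar\partial(f-\bar f)=dd^cu$ with $u=4\operatorname{Im}f$. The
required form is $\sigma-dd^c(\rho u)$, where $\rho\in C_c^\infty(V)$ equals $1$
near $C$.
\end{proof}

\begin{lemma}\label{l.convex}
Let $\Psi$ be a smooth strictly plurisubharmonic exhaustion function on $X$, and
let $\eta$ be a closed real $(1,1)$-form on $X$ that is positive on
$\{\Psi\le1\}$. Then some K\"ahler form on $X$ has the same periods as $\eta$
and equals $\eta$ on $\{\Psi<0\}$.
\end{lemma}

\begin{proof}
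On each compact set $\{\Psi\le k\}$ we have $\eta+s\,dd^c\Psi>0$ for all large
$s$. Hence there is a smooth convex function $G$, zero on $(-\infty,0]$, whose
derivative grows so fast that $\eta+G'(\Psi)\,dd^c\Psi>0$ on $\{\Psi\ge1\}$.
This inequality also holds on $\{\Psi\le1\}$, because $G'\ge0$. Since
$dd^c(G\circ\Psi)\ge G'(\Psi)\,dd^c\Psi$, we can take $\eta+dd^c(G\circ\Psi)$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}

Near $K$ we have $dd^ch=\omega$, so $h$ is smooth there by elliptic regularity.
Shrink $U$ so that $\overline U$ is compact, $dd^ch=\omega$ near $\overline U$,
and $h\ge c$ on $\partial U$ for some $c>0$. Choose a smooth strictly
plurisubharmonic exhaustion function $\Psi$ on $X$ that is negative on $U$, and
a regular value $R>1$ of $\Psi$. Put
\[
V=\{x\in U: h(x)<c\},\qquad D=\{\Psi\le1\},\qquad W=\{\Psi<R\},
\]
so that $K\subset V\subset D\subset W$. The sets $V$ and $W$ are Stein by (B),
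being exhausted by $-\log(c-h)$ and $-\log(R-\Psi)$. As $W$ is the interior of a
compact manifold with boundary, the image $I$ of $H_2(W)$ in $H_2(X)$ is
finitely generated.

\medskip
\noindent\emph{Splitting the periods.}
Let $\chi\colon H_2(X)\to\R$ be the period homomorphism of $\omega$. Fix a basis
of $\mathcal F$. Finitely many of its elements span a subgroup $\mathcal F_0$
with $I\subset\mathcal F_0\oplus\mathcal T$. Let $\chi'\colon H_2(X)\to\R$ equal
$\chi$ on $\mathcal F_0$ and zero on $\mathcal T$ and on the other basis
elements. Since $\chi$ also kills $\mathcal T$,
\begin{equation}\label{e.chi}
\chi'=\chi\ \text{ on } I,\quad\text{and the image of $\chi'$ is finitely generated.}
\end{equation}
A finitely generated subgroup of $\R$ is free. Let $t_1,\dots,t_r$ be a
$\Z$-basis of the image of $\chi'$. Taking coordinates in this basis gives
homomorphisms $\nu_j\colon H_2(X)\to\Z$ with
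\[
\chi'=t_1\nu_1+\dots+t_r\nu_r .
\]
If $z$ is a cycle in $V$, then $\chi'(z)=\chi(z)=0$, because $\omega=dd^ch$ is
exact on $V$. Hence all the coordinates $\nu_j(z)$ are zero.

We can therefore apply Lemma~\ref{l.vanish} to each $\nu_j$ with $K\subset V$,
and to $\chi-\chi'$ with $D\subset W$. It gives closed real $(1,1)$-forms on
$X$:
\begin{itemize}
\item $\beta_j$ for $1\le j\le r$, with periods $\nu_j$, vanishing near $K$;
\item $\beta_0$, with periods $\chi-\chi'$, vanishing near $D$.
\end{itemize}

\medskip
\noindent\emph{Rounding.}
For a positive integer $N$, put
\[
\eta_N=N(\omega-\beta_0)-\sum_{j=1}^r\bigl(Nt_j-\lfloor Nt_j\rfloor\bigr)\beta_j .
\]
The period homomorphism of $\eta_N$ is $\sum_j\lfloor Nt_j\rfloor\nu_j$, which
takes integer values. Near $K$ we have $\eta_N=N\omega=dd^c(Nh)$. On the compact
set $D$, the form $\eta_N$ differs from $N\omega$ by a combination of the fixed
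forms $\beta_1,\dots,\beta_r$ with coefficients in $[-1,0]$, so it is positive
on $D$ when $N$ is large. Lemma~\ref{l.convex} now turns $\eta_N$ into a
K\"ahler form on $X$ without changing its periods or its values near $K$. This
is a Hodge extension of $dd^c(Nh)$. Since $K=\{Nh\le0\}$, the set $K$ is
meromorphically convex by~(D). \qed

\begin{remark}
The hypothesis~\eqref{e.h2} was used only to find $\chi'$
satisfying~\eqref{e.chi}. For an arbitrary Stein manifold $X$, let
$\mathcal N\subset H_2(X)$ be the common kernel of all homomorphisms
$H_2(X)\to\Z$, and suppose that $\chi(\mathcal N)=0$. The restrictions of these
homomorphisms to $I$ form a finitely generated group, so there is a homomorphism
$\mu\colon H_2(X)\to\Z^k$ with $I\cap\ker\mu=I\cap\mathcal N$. Then $\chi|_I$
factors through $\mu(I)$. As $\R$ is divisible, $\chi=L\circ\mu$ on $I$ for some
homomorphism $L\colon\Z^k\to\R$, and $\chi'=L\circ\mu$ satisfies~\eqref{e.chi}.
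Conversely, the periods of a Hodge form vanish on $\mathcal N$. Together with
(D), this gives a criterion valid on every Stein manifold: \emph{$K$ is
meromorphically convex if and only if $dd^ch$ has a K\"ahler extension whose
periods vanish on $\mathcal N$.}
\end{remark}

\section{Proof of Theorem~\ref{t.ex}}

\subsection{The manifold}
Take smooth closed solid tori $T_1\supset T_2\supset\cdots$ in $S^3$, with
$T_{k+1}$ lying in the interior of $T_k$ and winding $k+1$ times around it. The
set $M_0=S^3\setminus\bigcap_kT_k$ is the increasing union of the open sets
$S^3\setminus T_k$. Alexander duality~\cite[Sec.~3.3]{Ha}, which is natural
under inclusions, gives
$\widetilde H_i(M_0)\cong\varinjlim\widetilde H^{2-i}(T_k,\Z)$. Thus $M_0$ is
connected, $H_2(M_0)=0$, and
\[
H_1(M_0)\cong\varinjlim\bigl(\Z\xrightarrow{\,2\,}\Z\xrightarrow{\,3\,}
\Z\xrightarrow{\,4\,}\cdots\bigr)\cong\Q .
\]
As $M_0\ne S^3$, we may regard $M_0$ as a domain in $\R^3$. Put $m=n-1$ and
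$M=M_0\times\R^{m-3}\subsetneq\R^m$. For $z=x+iy\in\C^m$ let
\[
u(z)=|y|^2-\operatorname{dist}(x,\R^m\setminus M)^2
=\sup_{a\in\R^m\setminus M}\Bigl(-\operatorname{Re}\sum_{j=1}^m(z_j-a_j)^2\Bigr).
\]
This is a continuous supremum of pluriharmonic functions, so it is
plurisubharmonic. The set $Y=\{u<0\}$ is exhausted by $|z|^2-1/u$, so it is
Stein by (B). Scaling $y$ to zero is a deformation retraction of $Y$ onto $M$.

Let $X=Y\times\C^*$, with coordinates $(z,w)$. It is a Stein manifold of
dimension $n$, and $H_2(X)\cong H_2(M)\oplus H_1(M)\cong\Q$ by the K\"unneth
formula. Since $\Hom(\Q,\Z)=0$, (A) shows that $0$ is the only integral class in
$H^2(X,\R)$.

\subsection{The curve and the torus}
Fix a smooth loop $\ell$ in $M$, based at a point $p$, that is nonzero in
$H_1(M)\cong\Q$. By (A), some closed real $1$-form $\alpha$ on $Y$ has
$\int_\ell\alpha=1$. By (C), $\alpha^{0,1}=\bar\partial f$ for some $f$. The form
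$\alpha-df$ is closed and of type $(1,0)$, hence holomorphic. Replacing $\alpha$
by the real part of $\alpha-df$, we may assume that the local primitives of
$\alpha$ are pluriharmonic. The same is then true of the closed form
\[
\theta=d\log|w|-\alpha\qquad\text{on } X.
\]

The graphs of the local primitives of $\alpha|_M$ foliate $M\times\R$. The leaf
through $(p,0)$ contains $(p,1)$, as one sees by lifting $\ell$. This leaf is a
connected manifold of dimension at least $2$, so it contains a smoothly embedded
circle $\Gamma$ through both points. Define
\[
\Lambda=\{(x,w)\in M\times\C^*:(x,\log|w|)\in\Gamma\},\qquad
A=\{p\}\times\{1\le|w|\le e\}.
\]
Then $\Lambda\cong\Gamma\times S^1$ is an embedded torus in $X$, and $A$ is a
holomorphic annulus with boundary in $\Lambda$. The pullback of $\theta$ to
$\Lambda$ is zero, because $\Gamma$ lies in a leaf. Its pullback to $A$ is
$d\log|w|\ne0$, so $A\not\subset\Lambda$.

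Let $B\subset\Lambda$ be the annulus over an arc of $\Gamma$ from $(p,0)$ to
$(p,1)$. Give $A$ its complex orientation, and orient $B$ so that
$\partial B=\partial A$. Then $A-B$ is a $2$-cycle.

\subsection{The K\"ahler form and its local potential}
If $v$ is a local primitive of $\theta$, then $dd^cv=0$, and so
\[
\omega_0:=dd^c(|y|^2+v^2)=dd^c|y|^2+2\,dv\wedge d^cv .
\]
The right-hand side depends only on $dv=\theta$, so $\omega_0$ is a closed form
on all of $X$. Both terms are semipositive. The first is positive on vectors not
tangent to the fibres $\{z\}\times\C^*$, and the second on nonzero vectors
tangent to them. Hence $\omega_0$ is K\"ahler.

Since $\theta$ pulls back to zero on the connected manifold $\Lambda$, it has a
primitive $v$ on a tubular neighbourhood $U'$ of $\Lambda$ with $v|_\Lambda=0$.
Choose an open set $U$ with $\Lambda\subset U\Subset U'$ and $A\not\subset U$.
Choose a nonnegative $g\in C_c^\infty(X)$ whose zero set in $\overline U$ is
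exactly $\Lambda$. Because $g$ has compact support,
$\omega=\omega_0+\varepsilon\,dd^cg$ is K\"ahler on $X$ for small
$\varepsilon>0$. On $U'$ it has the potential
\[
\varphi=|y|^2+v^2+\varepsilon g\ \ge\ 0,
\]
whose zero set in $\overline U$ is exactly $\Lambda$. Take
$0<\delta<\min_{\partial U}\varphi$ and put $h=\varphi-\delta$ on $U$. Then $h$
is strictly plurisubharmonic, $K=\{h\le0\}$ is a compact subset of $U$,
$\Lambda\subset\operatorname{int}K$, and $A\not\subset K$.

\subsection{Proof of (i)--(iv)}
Statement (i) holds by construction.

Let $\Omega$ be any K\"ahler extension of $dd^c(\lambda h)$, $\lambda>0$. The
function $h$ attains its minimum at every point of $\Lambda$. So $dh$, and with
it $d^ch$, vanishes at these points, and $\Omega$ pulls back to zero on
$\Lambda$. Taking $\Omega=\omega$ gives (ii). It also shows that $\Lambda$ is
totally real, since $\omega$ is positive on complex lines. Moreover,
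$\int_{A-B}\Omega=\int_A\Omega>0$, so $\Omega$ is not exact. As every Hodge form
on $X$ is exact, (iii) follows.

For (iv), let $Z$ be a complex hypersurface of $X$ that misses $\Lambda$. It is
the zero set of a holomorphic section $s$ of a line bundle $E$. Since
$\Hom(H_2(X),\Z)=0$, the class $c_1(E)$ vanishes on $A-B$. In other words, the
pullback of $s$ to the closed oriented surface glued from $A$ and $-B$ has
algebraically no zeros. There are no zeros on $B$, and hence none on
$\partial A$. On $A$ the section is holomorphic, so its zeros are isolated and
count positively. Therefore $Z$ misses $A$. This proves that
$A\subset\widehat\Lambda_{\mathcal M(X)}\subset\widehat K_{\mathcal M(X)}$.
Since $\Lambda\subset K$ and $A\not\subset K$, neither set equals its hull. \qed

\end{document}
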